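\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{clifford}}
\newtheorem*{introB}{Corollary \ref{canonical}}
\newtheorem*{introC}{Theorem \ref{hyperelliptic}}
\newtheorem*{introD}{Corollary \ref{petri}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\oo}{\mathcal O}
\newcommand{\pr}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\title{General linear series on arbitrary curves:\\ stability of the dual span}
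\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a globally generated line bundle on a smooth complex curve $C$.
We give a criterion, involving line bundles only, for the stability of the dual span bundle of a general subspace of $H^0(L)$ of any dimension. Neither $C$ nor $L$ has to be general.
The criterion determines exactly when stability holds for the projections of every canonical curve and of every linearly normal curve of degree at least $2g+1$. It also proves the strong form of Butler's conjecture on every Petri curve of genus at least $3$, as conjectured by Bhosle, Brambila-Paz and Newstead.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $L$ be a line bundle of degree $d$ generated by a subspace $V\subseteq H^0(L)$ of dimension $r+1$. The \emph{dual span bundle} (DSB) $M_{V,L}$ is defined by
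\[
0\longrightarrow M_{V,L}\longrightarrow V\otimes\oo_C\longrightarrow L\longrightarrow 0 .
\]
It has rank $r$ and degree $-d$. Every globally generated stable bundle of positive degree is dual to a DSB, so the stability of $M_{V,L}$ is a basic question in higher rank Brill--Noether theory. It has been studied mainly in three settings.

\begin{itemize}
\item[-] \emph{Complete series.} Stability is understood for the canonical series \cite{PR}, for $d\geq 2g$ \cite{EL,But94}, and more generally when $\Cliff(L):=d-2(h^0(L)-1)$ is at most the Clifford index $\Cliff(C)$; see \cite{Cam} and \cite[Theorem 5.3]{MS}.

\item[-] \emph{Small codimension.} Mistretta \cite{Mis} treats general subspaces of codimension $c\leq g$ when $d\geq 2g+2c$. Barja and Stoppino \cite{BS} prove linear semistability for general subspaces of $H^0(\omega_C)$ of codimension at most $\Cliff(C)/2$. Mistretta and Stoppino compare linear stability with stability of the DSB, and deduce semistability for general subspaces of $H^0(\omega_C)$ of codimension at most $2$ when $\Cliff(C)\geq4$ \cite[Proposition 6.7]{MS}. Luna \cite{Luna} treats codimension at most $h^1(L)$ on a general curve.

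\item[-] \emph{General curves.} Butler \cite{But97} conjectured that $M_{V,L}$ is (semi)stable when $C$, $L$ and $V$ are all general. Semistability was proved by Bhosle, Brambila-Paz and Newstead \cite{BBPN15}. Stability for $g\geq3$ was proved by Farkas and Larson \cite{FL}, by degeneration and in every characteristic. Feyzbakhsh, Novik and Ortega \cite{FNO} use wall-crossing to treat general curves of genus at least $8$ on K3 surfaces. They also treat general bundles of any rank and of slope greater than $2g-2$, on curves satisfying a higher rank Brill--Noether bound.
\end{itemize}

Here the curve and the line bundle are fixed, the codimension is arbitrary, and only $V$ is general. The question raised in \cite{MS} is how far the classical geometry of linear series detects the stability of a DSB. For general $V$ we show that every failure of stability is witnessed by a special line bundle.

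We use the following condition on a globally generated $L$. It holds whenever the morphism $\varphi_L$ defined by $|L|$ is birational onto its image.
\begin{equation}\tag{$\star$}\label{star}
\text{The curve $\varphi_L(C)$ has geometric genus at least $2$.}
\end{equation}

\begin{theorem}\label{main}
Let $L$ be a globally generated line bundle satisfying \eqref{star}, and let $2\leq r<h^0(L)$. If $M_{V,L}$ is not stable for a general $V\subseteq H^0(L)$ of dimension $r+1$, then there are an integer $0<s<r$ and a special, globally generated line bundle $N$ such that
\[
\deg N\leq \frac sr\,\deg L\qquad\text{and}\qquad h^0(N)>\frac sr\,h^0(L).
\]
In particular, suppose that
\begin{equation}\label{ratio}
\frac{h^0(N)}{\deg N}\leq\frac{h^0(L)}{\deg L}
\end{equation}
for every special, globally generated $N$ with $0<\deg N<\deg L$. Then the DSB of a general subspace of $H^0(L)$ of any dimension at least $3$ is stable.
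\end{theorem}

We now describe the applications. The first extends \cite[Theorem 5.3]{MS} from complete series to every codimension.

\begin{introA}
Let $C$ be non-hyperelliptic, and let $L$ be globally generated, with \eqref{star} and $\Cliff(L)\leq\Cliff(C)$. Let $V\subseteq H^0(L)$ be general of dimension $r+1\geq3$. Then $M_{V,L}$ is stable, except exactly in the following cases:
\begin{enumerate}
\item[(a)] $L\cong\omega_C(x+y)$ for some $x,y\in C$, and $V=H^0(L)$;
\item[(b)] $g\geq4$, $d\geq3r$, and $C$ has a $g^1_3$, say $A$, with $h^0(L\otimes A^{-1})>2\codim V$.
\end{enumerate}
Moreover, $M_{V,L}$ is (semi)stable if and only if $(L,V)$ is linearly (semi)stable.
\end{introA}

\begin{introB}
Let $C$ be non-hyperelliptic and $2\leq r\leq g-1$. The DSB of a general subspace of $H^0(\omega_C)$ of dimension $r+1$ is stable, unless $C$ is trigonal and $g/2<r\leq(2g-2)/3$, in which case it is not.
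\end{introB}

Hyperelliptic curves behave differently, but the answer is again complete.

\begin{introC}
Let $C$ be hyperelliptic, let $L$ be globally generated with \eqref{star}, and let $V\subseteq H^0(L)$ be general of dimension $r+1\geq3$. Then $M_{V,L}$ is stable (resp.\ semistable) if and only if
\[
\frac d{2r}<\Big\lfloor\frac{d-g-1}{r-1}\Big\rfloor\qquad(\text{resp. }\leq).
\]
\end{introC}

Together these two theorems cover every line bundle of degree at least $2g+1$ on every curve of genus at least $2$.

Finally, we consider curves of genus at least $3$ with no linear series of negative Brill--Noether number. On such a curve, Theorem \ref{BN} gives stability for a general non-complete subseries of \emph{every} globally generated $L$ satisfying \eqref{star}. This leads to a proof of \cite[Conjecture 9.5]{BBPN08}, of which several cases were established in \cite{BBPN08,BBPN15}.

\begin{introD}
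On every Petri curve of genus $g\geq3$, the DSB of a general $g^r_d$ with $r\geq1$ is stable.
\end{introD}

In characteristic zero and for $g\geq 3$ this contains the stability theorem of Farkas and Larson, and the proof uses no degeneration.

\medskip

The method is as follows. If $S\subset M_{V,L}$ has rank $s$, it is well known that $\det S^*$ has at least $s+1$ sections. This estimate does not see the codimension of $V$. When the general DSB is not stable, however, the destabilizing subbundles must move enough to follow $V$ over the whole Grassmannian. Counting their parameters replaces $s+1$ by $s\,h^0(L)/r$.

Parameter counts for destabilizing subbundles already occur in \cite{Mis,BBPN08,BBPN15}. The point of the present count is that it is carried out entirely in terms of $\det S^*$. This is made possible by the inequality $h^0(G)\leq h^0(\det G)$ for stable generated bundles, which follows from a standard exact sequence of Lazarsfeld. Section \ref{sec:det} contains this inequality, and Section \ref{sec:main} the proof of Theorem \ref{main}. The applications occupy Sections \ref{sec:cliff}--\ref{sec:butler}, and Section \ref{sec:ex} discusses examples and sharpness.

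\subsubsection*{Notation}
The ground field is $\mathbb C$. Throughout, $L$ is globally generated, $d=\deg L$ and $h=h^0(L)$. The codimension of $V$ is taken in $H^0(L)$. A general subspace of dimension at least $2$ generates $L$. Since stability is an open condition, either the general $V$ of a given dimension has a stable DSB, or none has.

\section{Preliminaries on stability}

The slope of a bundle $M$ is $\mu(M)=\deg M/\operatorname{rank}M$. The bundle is \emph{stable} (resp.\ \emph{semistable}) if all its non-zero proper subbundles have slope $<\mu(M)$ (resp.\ $\leq$).

\begin{definition}[\cite{Mum,MS}]
The series $(L,V)$ is \emph{linearly stable} (resp.\ \emph{linearly semistable}) if every subspace $W\subsetneq V$ of dimension at least $2$ generates a subsheaf $L'\subseteq L$ with $\deg L'/(\dim W-1)>d/r$ (resp.\ $\geq$).
\end{definition}

Since $M_{W,L'}\subset M_{V,L}$, (semi)stability of the DSB implies linear (semi)stability.

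\begin{definition}
A subbundle $S\subseteq M$ is \emph{extremal} if it is stable and its slope is the largest slope of a non-zero subsheaf of $M$.
\end{definition}

\begin{remark}\label{facts}
We shall use the following standard facts.
\begin{enumerate}
\item The extremal subbundles of $M$ are the simple subobjects of the first Harder--Narasimhan step of $M$, in the abelian category of semistable bundles of that slope. So they exist, they fall into finitely many isomorphism classes, and a sum of pairwise non-isomorphic ones is direct. If $M$ is not stable, they are proper and have slope $\geq\mu(M)$. The inequality is strict when $M$ is not semistable.

\item Let $G$ be a bundle of rank $s$ generated by some space of sections. Then $s-1$ general members of this space span a trivial subbundle with quotient $\det G$, and $s+1$ general members generate $G$. If $H^0(G^*)=0$, dualizing the latter surjection gives
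\[
G^*\cong M_{U,\det G},\qquad U\subseteq H^0(\det G),\quad \dim U=s+1 .
\]
This applies to $G=S^*$ for every non-zero subbundle $S$ of a DSB, because $H^0(M_{V,L})=0$.

\item (General position theorem, \cite[Chapter III, \S1]{ACGH}.) A general hyperplane meets an integral non-degenerate curve in $\pr^m$, $m\geq2$, transversally at smooth points, and any $m$ of these points are linearly independent.
\end{enumerate}
\end{remark}

\section{Sections of determinant bundles}\label{sec:det}

\begin{proposition}\label{det}
Let $G$ be a globally generated stable bundle of rank $s$ and positive degree. Then
\[
s+1\leq h^0(G)\leq h^0(\det G).
\]
\end{proposition}

\begin{proof}
The first inequality holds because $G$ is generated and not trivial. For the second we may assume $s\geq2$.

Put $N=\det G$ and write $G^*=M_{U,N}$ as in Remark \ref{facts}(2). Let $C'$ be the normalization of the image of $C$ under $|U|$, and let $\pi\colon C\to C'$ be the induced map. Then $N=\pi^*N'$ and $G=\pi^*G'$, where $U\subseteq H^0(N')$ and $G'=M_{U,N'}^*$. Since $G$ is indecomposable, $C'$ is not rational.

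Let $D=p_1+\dots+p_{s-1}$ be a general effective divisor on $C'$. By the general position theorem, $U(-D)$ is a pencil generating $N'(-D)$. Compare the evaluation sequences of $U(-D)$ and $U$ by the snake lemma, and dualize. The result is Lazarsfeld's sequence (\cite{Laz,EL}, see also \cite[Proposition 7.4]{MS})
\[
0\longrightarrow\bigoplus_{i=1}^{s-1}\oo_{C'}(p_i)\longrightarrow G'\longrightarrow N'(-D)\longrightarrow0 .
\]
Each $\oo_{C'}(p_i)$ has exactly one section, as $C'$ is not rational. Also $h^0(N'(-D))=h^0(N')-(s-1)$. Hence $h^0(G')\leq h^0(N')$.

Now write $\pi_*\oo_C=\oo_{C'}\oplus E$, where $H^0(E)=0$. Tensoring
\[
0\longrightarrow\oo_{C'}^{\,s-1}\longrightarrow G'\longrightarrow N'\longrightarrow0
\]
with $E$ gives $h^0(G'\otimes E)\leq h^0(N'\otimes E)$. Adding the two inequalities and using the projection formula, we get $h^0(G)\leq h^0(N)$.
\end{proof}

\begin{remark}
By Serre duality, the proposition bounds the corank of $U\otimes H^0(\omega_C)\to H^0(N\otimes\omega_C)$ by the codimension of $U$ in $H^0(N)$. For $U=H^0(N)$ this is the result of Castelnuovo type \cite[Theorem 4.b.2]{Green} on which \cite{MS} is based. We claim no novelty for the inequality itself.
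\end{remark}

We also need a version for families of the classical estimate behind Clifford's theorem.

\begin{lemma}\label{hopf}
Let $T\subseteq\Pic^n(C)$ be an irreducible locally closed subvariety of dimension $t$, and let $B$ be a line bundle. Suppose that $h^0(N)=k+1\geq1$ and $h^0(B\otimes N^{-1})=\ell\geq1$ for all $N\in T$. Then
\[
h^0(B)\geq k+t+\ell .
\]
If equality holds, a general divisor of $|B|$ contains a divisor of $|N|$ for some $N\in T$.
\end{lemma}

\begin{proof}
The triples $(N,D_1,D_2)$ with $N\in T$, $D_1\in|N|$ and $D_2\in|B\otimes N^{-1}|$ form a variety of dimension $t+k+\ell-1$. The map to $|B|$ given by $D_1+D_2$ has finite fibres.
\end{proof}

\begin{lemma}\label{equality}
Suppose that equality holds in Lemma \ref{hopf} for $B=L$, that $k\geq1$ and $\ell\geq2$, and that every $N\in T$ is globally generated. Let $C'$ be the normalization of $\varphi_L(C)$, let $g'$ be its genus, and let $b$ be the degree of $\pi\colon C\to C'$. Then
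\[
k+1=\frac nb+1-g'.
\]
\end{lemma}

\begin{proof}
Write $L=\pi^*L'$, so that $H^0(L)=H^0(L')$. Let $N\in T$. Since $N$ embeds in $L$, the ratios of sections of $N$ are rational functions on $C'$. As $|N|$ has no base points, it is the pull-back of a complete linear system on $C'$, of degree $n'=n/b$ and dimension $k$.

By Lemma \ref{hopf}, a general divisor of $|L'|$ contains a divisor $D'$ belonging to one of these systems. By the general position theorem, $D'$ imposes $\min(n',h-1)$ conditions on $H^0(L')$. This number equals $h-\ell$, which is at most $h-2$. Therefore $n'=h-\ell=k+t$.

The divisors of the systems just described form a family of dimension $k+t$, so they are dense in the $n'$-th symmetric product of $C'$. Thus a general effective divisor of degree $n'$ on $C'$ has $k+1\geq2$ sections. Such a divisor has $\max(1,n'+1-g')$ sections, and the lemma follows.
\end{proof}

\section{Stability of DSB's of general subspaces}\label{sec:main}

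We prove a slightly more precise form of Theorem \ref{main}.

\begin{theorem}\label{precise}
Let $2\leq r\leq h-1$, and assume that \eqref{star} holds or that $r=h-1$. Let $V\subseteq H^0(L)$ be general of dimension $r+1$, and suppose that $M_{V,L}$ is not stable. Then there are an integer $0<s<r$ and a globally generated line bundle $N$ with
\begin{equation}\label{two}
r\deg N\leq sd,\qquad r\,h^0(N)\geq sh+1 .
\end{equation}
The first inequality is strict if $M_{V,L}$ is not semistable. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $N=\det S^*$ for an extremal subbundle $S\subset M_{V,L}$ of rank $s$;
\item[(ii)] $h^0(N)>h$, and $N$ is a tensor product of at least two pairwise non-isomorphic globally generated line bundles of the same degree.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r=h-1$, take any extremal subbundle $S$, of rank $s$, and put $N=\det S^*$. By Remark \ref{facts}(2), $h^0(N)\geq s+1>sh/r$, and we are done. From now on assume \eqref{star}.

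\medskip\noindent
\emph{Step 1: the family of destabilizing subbundles.}
Let $P\subset H^0(L)^{r+1}$ be the open set of linearly independent tuples that generate $L$. For $\sigma\in P$ put $M_\sigma=\ker(\sigma\colon\oo_C^{\,r+1}\to L)$. After shrinking $P$, the largest slope of a subsheaf of $M_\sigma$ is independent of $\sigma$. An extremal subbundle of $M_\sigma$ has rank $s$ and degree $-n$, where
\begin{equation}\label{slope}
0<s<r,\qquad 0<rn\leq sd .
\end{equation}
The last inequality is strict if the general $M_\sigma$ is not semistable.

There are finitely many such pairs $(s,n)$. So for one of them the set
\[
\{(\sigma,S)\ :\ S\subset M_\sigma\text{ is extremal, of rank $s$ and degree $-n$}\}
\]
dominates $P$. This set is locally closed in the product of $P$ with a Quot scheme of $\oo_C^{\,r+1}$. Let $I$ be an irreducible component dominating $P$. We freely replace $I$ by dense open subsets.

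We may thus assume that the line bundles $N=\det S^*$, for $(\sigma,S)\in I$, form an irreducible locally closed subvariety $T\subseteq\Pic^n(C)$ on which
\[
k+1:=h^0(N)\qquad\text{and}\qquad \ell:=h^0(L\otimes N^{-1})
\]
are constant. Put $t=\dim T$. Every $N\in T$ is globally generated, and $k\geq s\geq1$.

By Remark \ref{facts}(2), after a linear change of coordinates in $\mathbb C^{r+1}$ we may also assume that the first $s+1$ coordinate functions generate $S^*$ for all $(\sigma,S)\in I$. The projection $\oo_C^{\,r+1}\to\oo_C^{\,s+1}$ then maps $S$ isomorphically onto a subbundle $S'$, and
\begin{equation}\label{Sprime}
0\longrightarrow S'\longrightarrow\oo_C^{\,s+1}\longrightarrow N\longrightarrow0
\end{equation}
is exact.

\medskip\noindent
\emph{Step 2: the parameter count.}
We bound $\dim I$ by choosing successively $S'$, $S$ and $\sigma$.

By \eqref{Sprime}, $S'$ is determined by $N\in T$ and by $s+1$ sections of $N$ up to a common scalar. So it depends on at most $t+(s+1)(k+1)-1$ parameters.

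Given $S'$, the subbundle $S$ is the graph of a homomorphism $S'\to\oo_C^{\,r-s}$. By Proposition \ref{det}, it depends on at most
\[
(r-s)\,h^0(S'^*)\leq(r-s)(k+1)
\]
parameters.

Given $S$, the tuple $\sigma$ lies in the linear space of homomorphisms $\oo_C^{\,r+1}\to L$ vanishing on $S$. Project this space to the last $r-s$ coordinates. The kernel consists of the homomorphisms $\oo_C^{\,s+1}\to L$ vanishing on $S'$, so by \eqref{Sprime} it is $\Hom(N,L)$. Hence the space has dimension at most $(r-s)h+\ell$.

Since $\dim I\geq\dim P=(r+1)h$, we obtain
\[
(r+1)h\leq t+(r+1)(k+1)-1+(r-s)h+\ell,
\]
that is,
\begin{equation}\label{count}
r(k+1)-sh\ \geq\ h-k-t-\ell .
\end{equation}

\medskip\noindent
\emph{Step 3: the case $k+t\leq h-2$.}
We claim that the right-hand side of \eqref{count} is positive. This is clear if $\ell=0$. If $\ell>0$, it is non-negative by Lemma \ref{hopf}.

Suppose that it vanishes. Then $\ell\geq2$, and Lemma \ref{equality} applies. In the notation of that lemma, Riemann--Roch on $C'$ gives $h\geq d/b+1-g'$. So \eqref{count} yields
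\[
r\Big(\frac nb+1-g'\Big)\geq sh\geq s\Big(\frac db+1-g'\Big).
\]
Together with $rn\leq sd$, this gives $(r-s)(g'-1)\leq0$, contradicting \eqref{star}.

Therefore $r(k+1)>sh$, and \eqref{two} holds with $N$ as in (i).

\medskip\noindent
\emph{Step 4: the case $k+t\geq h-1$.}
If $t=0$, then $h^0(N)\geq h>sh/r$, and again we are in case (i). Assume $t>0$.

Let $\Gamma\subset P\times T$ be the closure of the image of $I$. It is irreducible, and it is generically finite over $P$ by Remark \ref{facts}(1). Let $a$ be its degree over $P$. A general $\sigma$ then determines $a$ distinct line bundles $N_1,\dots,N_a\in T$, and extremal subbundles $S_i\subset M_\sigma$ with $\det S_i^*=N_i$.

The rule $\sigma\mapsto N_1\otimes\dots\otimes N_a$ is a rational map from an affine space to $\Pic^{an}(C)$. It is therefore constant; call its value $B$. As $t>0$, we must have $a\geq2$.

For a general $N\in T$, the line bundle $B\otimes N^{-1}$ is a product of $a-1\geq1$ members of $T$, so it has at least two sections. Lemma \ref{hopf}, applied to an open subset of $T$, gives
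\[
h^0(B)\geq k+t+2\geq h+1 .
\]

The $S_i$ are pairwise non-isomorphic, so $S_1\oplus\dots\oplus S_a\subseteq M_\sigma$ and $as\leq r$. Suppose $as=r$. By \eqref{slope} this subsheaf has degree at least $-d$, so it equals $M_\sigma$. Then $B\cong L$, which contradicts $h^0(B)>h$. Hence $as<r$.

Finally, $B$ is globally generated, $r\deg B=arn\leq(as)d$, and $r\,h^0(B)>(as)h$. So the pair $(as,B)$ satisfies \eqref{two} and (ii). In every case the first inequality of \eqref{two} is strict when the one in \eqref{slope} is.
\end{proof}

\begin{corollary}\label{numerics}
In the situation of Theorem \ref{precise}, put
\[
f=r-s,\qquad k=h^0(N)-1,\qquad i=h^1(N),\qquad j=h^1(L).
\]
Then $k\geq s$, and
\begin{align}
f(g-1)+sj+1&\leq ri, \label{RR}\\
r\,(\Cliff(N)-2)&\leq s\,(\Cliff(L)-2)-2. \label{CL}
\end{align}
In particular, $N$ is special.
\end{corollary}

\begin{proof}
We have $k+1>sh/r>s$. Subtracting the second inequality of \eqref{two} from the first and using Riemann--Roch gives $r(g-1-i)\leq s(g-1-j)-1$, which is \eqref{RR}. Subtracting it twice gives \eqref{CL}.
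\end{proof}

Theorem \ref{main} follows from Theorem \ref{precise} and Corollary \ref{numerics}.

\section{Stability and the Clifford index}\label{sec:cliff}

For $g\geq4$, the Clifford index $\Cliff(C)$ is the least value of $\Cliff(N)$ over the line bundles with $h^0(N)\geq2$ and $h^1(N)\geq2$. A line bundle attaining this minimum is globally generated. For a non-hyperelliptic curve of genus $3$ one sets $\Cliff(C)=1$. Every non-hyperelliptic curve has $\Cliff(C)\geq1$.

\begin{theorem}\label{clifford}
Let $C$ be non-hyperelliptic, and let $L$ satisfy \eqref{star} and $\Cliff(L)\leq\Cliff(C)$. Let $V\subseteq H^0(L)$ be general of dimension $r+1\geq3$. Then $M_{V,L}$ is stable, except exactly in the following cases:
\begin{enumerate}
\item[(a)] $L\cong\omega_C(x+y)$ for some $x,y\in C$, and $V=H^0(L)$;
\item[(b)] $g\geq4$, $d\geq3r$, and $C$ has a $g^1_3$, say $A$, with $h^0(L\otimes A^{-1})>2\codim V$.
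\end{enumerate}
It is semistable except in case (b) with $d>3r$. Moreover, $M_{V,L}$ is (semi)stable if and only if $(L,V)$ is linearly (semi)stable.
\end{theorem}

\begin{proof}
In case (a), the subseries $H^0(\omega_C)\subset V$ violates linear stability. In case (b), the natural map
\[
H^0(L\otimes A^{-1})\longrightarrow\Hom\big(H^0(A),H^0(L)/V\big)
\]
has a non-zero kernel. So $V$ contains a pencil $\tau\cdot H^0(A)$. This pencil violates linear stability, and it violates linear semistability if $d>3r$.

It remains to prove that a non-stable $M_{V,L}$ falls under (a) or (b), and that a non-semistable one falls under (b) with $d>3r$. Take $s$ and $N$ from Theorem \ref{precise}, with the notation of Corollary \ref{numerics}.

\medskip\noindent
\emph{Suppose $i=1$.} Since $N$ is special, \eqref{RR} gives
\[
f(g-2)+sj+1\leq s\leq k\leq g-1 .
\]
Hence $f=1$, $j=0$ and $s=k=g-1$. So $N\cong\omega_C$ and $r=g$. The second inequality of \eqref{two} now gives $h\leq g+1$. Therefore $V=H^0(L)$ and $d=2g$.

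The first inequality of \eqref{two} is an equality, so $M_{V,L}$ is semistable. On a non-hyperelliptic curve, the DSB of a complete series of degree $2g$ is stable unless $L\cong\omega_C(x+y)$ \cite[Theorem 5.3]{MS}. So we are in case (a).

\medskip\noindent
\emph{Suppose $i\geq2$.} Then $g\geq4$ and $\Cliff(N)\geq\Cliff(C)\geq\Cliff(L)$. If $\Cliff(N)\geq2$, this contradicts \eqref{CL}. So $\Cliff(N)=1$ and $\Cliff(L)\leq1$, and \eqref{CL} gives $f\geq2$. Moreover $k+i=g-1$, so \eqref{RR} becomes
\begin{equation}\label{one}
fk+sj+1\leq si\leq ki .
\end{equation}
Thus $i>f\geq2$.

We claim that $k=1$. Suppose $k\geq2$. One of $N$ and $\omega_C\otimes N^{-1}$ is a base point free $g^m_{2m+1}$ with $m=\min(k,i-1)\geq2$ and $2m+1\leq g-1$. Its degree is odd and smaller than $3m$, so it defines a birational map. Castelnuovo's bound gives $g\leq6$ if $m=2$, and $g\leq m+3$ if $m\geq3$. Since $g\geq2m+2$, only $m=2$ and $g=6$ is possible. Then $k=2$, $i=3$ and $\deg N=5$, and \eqref{one} forces $f=s=2$. So $r=4$, and \eqref{two} gives $d\geq10$ and $h\leq5$. This contradicts $\Cliff(L)\leq1$, and proves the claim.

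Hence $s=k=1$, the bundle $N=A$ is a $g^1_3$, and $3r\leq d$. The last inequality is strict if $M_{V,L}$ is not semistable. As $h^0(A)<h$, we are in case (i) of Theorem \ref{precise}, so $A^{-1}\subset M_{V,L}$. This means that $V\otimes H^0(A)\to H^0(L\otimes A)$ is not injective. By the base point free pencil trick, $V$ contains $\tau\cdot H^0(A)$ for some non-zero $\tau\in H^0(L\otimes A^{-1})$.

A non-hyperelliptic curve of genus at least $4$ has finitely many $g^1_3$'s. For each of them, the pencils $\tau\cdot H^0(A)$ form a family of dimension $h^0(L\otimes A^{-1})-1$. Containing a given pencil is a condition of codimension $2\codim V$ on $V$. As $V$ is general, $h^0(L\otimes A^{-1})>2\codim V$ for some $A$, and we are in case (b).
\end{proof}

\begin{corollary}\label{canonical}
Let $C$ be non-hyperelliptic and $2\leq r\leq g-1$. The DSB of a general subspace of $H^0(\omega_C)$ of dimension $r+1$ is stable, unless $C$ is trigonal and $g/2<r\leq(2g-2)/3$, in which case it is not.
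\end{corollary}

\begin{proof}
Here $\Cliff(\omega_C)=0$, $\codim V=g-1-r$ and $h^0(\omega_C\otimes A^{-1})=g-2$.
\end{proof}

\begin{corollary}
Let $C$ be neither hyperelliptic nor trigonal, and let $d\geq2g+1$. The DSB of a general subspace of $H^0(L)$ of any dimension at least $3$ is stable. If $C$ is trigonal, not hyperelliptic, and $d\geq2g+2$, the same holds except exactly when
\[
\frac{d-g+2}2<r\leq\frac d3 .
\]
\end{corollary}

\begin{proof}
The bundle $L$ is very ample and $\Cliff(L)=2g-d<0$. If $d\geq2g+2$, then $h^0(L\otimes A^{-1})=h-3$. The displayed range is then empty for $g=3$.
\end{proof}

\section{Hyperelliptic curves}

Let $C$ be hyperelliptic, with double cover $\pi\colon C\to\pr^1$ and $A=\pi^*\oo(1)$. The special, globally generated line bundles on $C$ are the powers $A^k$ with $0\leq k\leq g-1$, and for these $H^0(A^k)=\Sym^kH^0(A)$.

\begin{theorem}\label{hyperelliptic}
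Let $C$ be hyperelliptic, let $L$ satisfy \eqref{star}, and let $V\subseteq H^0(L)$ be general of dimension $r+1\geq3$. Put $q=\lfloor(d-g-1)/(r-1)\rfloor$. Then $M_{V,L}$ is stable if and only if $d<2qr$, and semistable if and only if $d\leq2qr$.
\end{theorem}

\begin{proof}
Write $\pi_*L=\oo(a)\oplus\oo(b)$, where $a+b=d-g-1$. By \eqref{star}, both $a$ and $b$ are non-negative: otherwise $\varphi_L$ would factor through $\pi$. For $k\geq0$ consider the multiplication map
\[
m_k\colon V\otimes H^0(\oo(k))\longrightarrow H^0(\oo(a+k))\oplus H^0(\oo(b+k))=H^0(L\otimes A^k).
\]

\noindent\textbf{Claim.} \emph{The map $m_k$ is injective if and only if $k<q$.}

\smallskip
Put $u=k+1$. The condition $k<q$ says that $(r-1)u\leq a+b$. Equivalently, the source of $m_k$ has dimension at most that of its target. So the condition is necessary.

For the converse, by semicontinuity it is enough to exhibit $\lfloor(a+b)/u\rfloor+2$ elements of $H^0(\oo(a))\oplus H^0(\oo(b))$ whose products with $1,x,\dots,x^k$ are linearly independent. Here $x$ is an affine coordinate on $\pr^1$. Write $a=\alpha u+a_0$ and $b=\beta u+b_0$, with $0\leq a_0,b_0<u$, and take
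\[
(x^{\nu u},0)\quad(0\leq\nu\leq\alpha),\qquad(0,x^{b_0+\nu u})\quad(0\leq\nu\leq\beta).
\]
Their products are distinct monomials. They miss only the top $a_0$ monomials of the first summand and the bottom $b_0$ monomials of the second. If $a_0+b_0<u$, we have enough elements. Otherwise add $(x^a,1)$. Its product with $x^e$ involves a missing monomial of the first summand if $e\geq u-a_0$, and one of the second if $e<b_0$. Every $e$ with $0\leq e\leq k$ satisfies one of these conditions, and different $e$ give different monomials. This proves the claim.

\smallskip
By the claim, there is a non-zero map $A^{-q}\to M_{V,L}$. So $M_{V,L}$ is not stable if $2qr\leq d$, and not semistable if $2qr<d$.

Conversely, suppose that $M_{V,L}$ is not stable, and take $s$ and $N$ from Theorem \ref{precise}. As $N$ is special, $N=A^k$ with $k\leq g-1$. In case (ii) the factors of $N$ would be special and globally generated of the same degree, hence isomorphic. So (i) holds.

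By Remark \ref{facts}(2), $S\cong M_{U,A^k}$ for some $U\subseteq\Sym^kH^0(A)$, so $S$ is pulled back from $\pr^1$. Being stable, it has rank one. Thus $A^{-k}\subset M_{V,L}$, the map $m_k$ is not injective, and $k\geq q$. Therefore $2qr\leq2kr\leq d$, and the second inequality is strict if $M_{V,L}$ is not semistable.
\end{proof}

For $g=2$, stability fails exactly when $d=2r$, in agreement with \cite{FL}.

\section{Brill--Noether general curves and Butler's conjecture}\label{sec:butler}

Call $C$ \emph{Brill--Noether general} if $h^0(N)\,h^1(N)\leq g$ for every line bundle $N$. Recall that $C$ is a \emph{Petri curve} if the map $H^0(N)\otimes H^0(\omega_C\otimes N^{-1})\to H^0(\omega_C)$ is injective for every $N$. Petri curves are Brill--Noether general.

\begin{theorem}\label{BN}
Let $C$ be Brill--Noether general of genus $g\geq3$, and let $V\subseteq H^0(L)$ be general of dimension $r+1\geq3$. Assume that \eqref{star} holds or that $V=H^0(L)$. Then $M_{V,L}$ is semistable. It is stable unless $V=H^0(L)$, $d=g+r$, $r$ divides $g$, and
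\[
L\cong N(D),\qquad h^0(N)=r,\quad h^1(N)=\frac gr,
\]
for some line bundle $N$ and some effective divisor $D$ of degree $1+g/r$.
\end{theorem}

\begin{proof}
Suppose that $M_{V,L}$ is not stable, and use the notation of Corollary \ref{numerics}. We have $i\leq g/(k+1)\leq g/(s+1)$, so \eqref{RR} gives
\[
f(g-1)+1\leq\frac{s+f}{s+1}\,g\leq\frac{f+1}2\,g .
\]
This says that $(f-1)(g-2)\leq0$. Hence $f=1$ and $r=s+1$. Now \eqref{RR} reads
\[
g+sj\leq ri\leq(k+1)i\leq g .
\]
So $j=0$, $h^0(N)=r$ and $ri=g$.

The second inequality of \eqref{two} becomes $r^2\geq(r-1)h+1$, that is, $h\leq r+1$. Thus $V=H^0(L)$ and $d=g+r$. By Riemann--Roch, $\deg N=g-1+r-g/r=sd/r$. The first inequality of \eqref{two} is therefore an equality, and $M_{V,L}$ is semistable.

Since $h^0(N)<h$, we have $N=\det S^*$ for an extremal subbundle $S$ of rank $r-1$. By Proposition \ref{det}, $h^0(S^*)=r$. So $S\subset W\otimes\oo_C$ for a subspace $W\subset V$ of dimension $r$, and the quotient is $N$. The non-zero map $W\otimes\oo_C\to L$ vanishes on $S$, so it factors through $N$. Hence $L\cong N(D)$, with $D$ effective of degree $d-\deg N=1+g/r$.
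\end{proof}

On a Petri curve, the variety $G^r_d$ of linear series is smooth of dimension $\rho=g-(r+1)(g-d+r)$. It is non-empty exactly when $\rho\geq0$, and irreducible when $\rho>0$ \cite[Chapters IV and V]{ACGH}. When $\rho=0$, every one of its points counts as general.

\begin{corollary}\label{petri}
On every Petri curve of genus $g\geq3$, the DSB of a general $g^r_d$ with $r\geq1$ is stable.
\end{corollary}

\begin{proof}
The series with a base point form a locus of dimension at most $\rho-r$, so a general $(L,V)$ is generated. The case $r=1$ is trivial, so let $r\geq2$.

If $d>g+r$, then $L$ is a general line bundle of degree at least $g+3$, hence very ample, and $V$ is a general proper subspace of $H^0(L)$. Theorem \ref{BN} applies.

If $d\leq g+r$, a general series is complete, and we only have to exclude the exception in Theorem \ref{BN}. There $d=g+r$, so $L$ is a general point of $\Pic^d(C)$. There are finitely many possibilities for $N$, as its Brill--Noether number is zero. So the line bundles $N(D)$ form a family of dimension at most $1+g/r<g$, and $L$ is not among them.
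\end{proof}

\begin{remark}
The bundle $M_{V,L}^*$ is globally generated with determinant $L$. So, outside the exceptions listed in Theorems \ref{clifford} and \ref{BN}, the line bundles considered there are determinants of globally generated stable bundles of every rank $r<h^0(L)$. By Proposition \ref{det}, no larger rank can occur.
\end{remark}

\section{Examples and sharpness}\label{sec:ex}

The criterion also applies on special curves outside the range of Theorem \ref{clifford}.

\begin{example}
Let $C$ be any smooth plane curve of degree $\delta\geq4$, and let $L=\oo_C(m)$ with $m\geq1$. Then the DSB of a general subspace of $H^0(L)$ of any dimension at least $3$ is stable.

To see this, put $\theta(a)=h^0(\oo_C(a))/(a\delta)$. It equals $(a+1)(a+2)/(2a\delta)$ for $a<\delta$, and $1-(g-1)/(a\delta)$ for $a\geq\delta-2$. So $\theta$ is at most $1$ and is non-decreasing on the positive integers.

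If $N$ is special with $h^0(N)\geq2$, we can write $h^0(N)=\binom{a+2}2-\beta$, with $1\leq a\leq\delta-3$ and $0\leq\beta\leq a$. Max Noether's theorem \cite{Har} states that $\deg N\geq a\delta-\beta$. If $\deg N<m\delta$, this forces $a\leq m$. Hence $h^0(N)/\deg N\leq\theta(a)\leq\theta(m)$, which is \eqref{ratio}.
\end{example}

\begin{example}
Condition \eqref{star} cannot be dropped from Theorem \ref{main}. Let $C$ be a double cover of an elliptic curve, with $g\geq6$, and let $L$ be the pull-back of a line bundle of degree $4$. Then $d=8$, $h=4$, and all sections of $L$ are pulled back. For $r=2$, the bundle $M_{V,L}$ is the pull-back of a bundle of rank $2$ and even degree on the elliptic curve, so it is not stable. But $C$ is not hyperelliptic, so it has no line bundle of degree at most $4$ with three sections.
\end{example}

\begin{remark}
Theorem \ref{main} has a partial converse for $s=1$. Let $N$ be globally generated, with $0<r\deg N\leq d$ and
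\[
r\,h^0(N)>h+\big(\deg N-h^0(N)\big).
\]
Then $(r+1)h^0(N)>h+\deg N\geq h^0(L\otimes N)$. So $M_{V,L}\otimes N$ has a non-zero section, and no $M_{V,L}$ of rank $r$ is stable. This sufficient condition for non-stability differs from the necessary condition $r\,h^0(N)>h$ only by the term $\deg N-h^0(N)$. The term vanishes for the hyperelliptic pencil.
\end{remark}

Our arguments concern general subspaces of sections of a line bundle. They do not decide the following higher rank problem. Its complete case is Butler's theorem \cite{But94}, and \cite{FNO} treats general bundles on the curves considered there.

\begin{question}
Let $C$ be any curve with $\Cliff(C)\geq2$, and let $E$ be any stable bundle of slope greater than $2g$. Is the kernel of $V\otimes\oo_C\to E$ stable for a general $V\subseteq H^0(E)$ of every dimension greater than the rank of $E$?
\end{question}

\end{document}
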